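\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Asg}{\mathrm{Asg}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\textsc{PredLease}}
\title{Optimal Bounds for Randomized Online Facility Leasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study Online Facility Leasing, the common generalization of Online Facility Location and the Parking Permit problem. Here $n$ demands arrive over time in a metric space, and each must be assigned on arrival to a facility whose lease is running. Leases come in $K$ types of different duration and price. The best competitive ratio known in terms of $n$ and $K$ is $O(K\log n)$, due to Nagarajan and Williamson (2008). We give a randomized algorithm with competitive ratio $O(\log n/\log\log n)$, for any number of lease types and arbitrary prices. This matches the lower bound for facilities that never expire, so the randomized competitive ratio of the problem is $\Theta(\log n/\log\log n)$ for every $K$. The algorithm applies Meyerson's opening rule to predictions of the optimal leases, which it produces itself from the past demands. Randomization is necessary: when $K$ is unrestricted, deterministic algorithms have competitive ratio $\Omega(\log n)$.
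\end{abstract}

\section{Introduction}
\label{sec:intro}

An online algorithm receives its input piece by piece and has to pay for each piece before it sees the next one. Its quality is measured by the \emph{competitive ratio}, which compares its cost with the best cost achievable in hindsight. In most online infrastructure problems a resource, once paid for, stays available forever. The algorithm is then uncertain only about \emph{where} resources will be needed.

Many resources, such as servers or storage space, are instead rented for a limited period, and the algorithm must also guess \emph{for how long} they will be needed. Meyerson \cite{Mey05} isolated this second question in the Parking Permit problem, where a sequence of driving days must be covered by permits of $K$ durations and prices. He proved that its competitive ratio is $\Theta(K)$ for deterministic and $\Theta(\log K)$ for randomized algorithms. In this work we ask how the two kinds of uncertainty combine in facility location.

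\smallskip\noindent{\bf Online Facility Location.}
In Online Facility Location (OFL), $n$ demands appear one at a time in a metric space. The algorithm pays for the facilities that it opens, and for the distance from each demand to the facility that serves it. The problem is due to Meyerson \cite{Mey01}, whose algorithm opens a facility at a new demand with probability proportional to the cost of serving it otherwise. Fotakis \cite{Fot08} showed that the competitive ratio of OFL is $\Theta(\log n/\log\log n)$, with or without randomization.

\smallskip\noindent{\bf Online Facility Leasing.}
In Facility Leasing, a facility is opened by buying one of $K$ types of lease and closes when the lease ends. The price depends on both the site and the type. Anthony and Gupta \cite{AG07} studied the offline problem. Nagarajan and Williamson \cite{NW13} introduced the online problem (OFLease) and gave a deterministic $O(K\log n)$-competitive algorithm. The only known lower bounds are inherited from the two special cases, and for randomized algorithms they give $\Omega(\log K+\log n/\log\log n)$. Later work obtained guarantees in terms of other parameters (see Section~\ref{sec:related}). To the best of our knowledge, the gap between the product in the upper bound and the sum in the lower bound has remained open since 2008.

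\subsection{Motivation and Contribution}
\label{sec:contribution}

There is a natural reason for a product. An algorithm for OFL approaches an optimal facility in a sequence of phases, one for each distance scale, and pays about one opening cost per phase. With leases, it must also hedge between the $K$ types. Hedging costs a factor of $K$ in \cite{NW13}, and the Parking Permit lower bound suggests that it cannot cost less than $\log K$. The question is whether this factor has to be paid again at every scale. We show that it does not.

\begin{theorem}[Upper Bound]\label{thm:upper}
There is a randomized algorithm for OFLease with competitive ratio
\[ O\!\left(\frac{\log n}{\log\log n}\right) \]
against an oblivious adversary. The hidden constant does not depend on the metric space, the number of lease types, the durations or the prices. The algorithm does not need to know $n$ and performs polynomially many arithmetic operations.
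\end{theorem}

The theorem continues to hold if prices and durations change arbitrarily over time, and if demands may be rejected at a penalty. It does not contradict the $\Omega(\log K)$ bound for Parking Permit, whose instances are exponentially long and give $\Omega(\log\log n)$ in terms of $n$ (see \cite{FK14}).

Our starting point is the work of Fotakis, Gergatsouli, Gouleakis, Patris and Tolias \cite{FGGPT} on OFL with predictions. They apply Meyerson's rule to a \emph{predicted} optimal facility rather than to the demand. Their analysis, which builds on \cite{Mey01,Fot08}, surrounds each optimal facility by $\ell$ balls whose radii decrease by a factor of $m$. Far requests are charged at rate $O(m)$, and close requests are handled by a stopping time lemma. We keep this rule and this plan. In OFLease, however, nobody supplies predictions, and a useful prediction must have the right price and duration as well as the right location.

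In Section~\ref{sec:algo}, we present an algorithm that generates such predictions. Every randomized attempt to buy a lease, successful or not, is recorded as a prediction for later demands. The masses of the predictions grow multiplicatively, as in the algorithms for Online Set Cover \cite{AAABN09} and Parking Permit \cite{Mey05}. Each demand spends on them about as much as it would cost to serve it directly, as in \cite{Mey01} and in the Learn-or-Cover algorithm of \cite{GKL21}. Two further ideas remove the product.
\begin{itemize}
\item A prediction made at a coarse scale passes its price class on to finer scales. The price class of an optimal lease is therefore learned once, and each further scale adds only a constant.
\item A demand may see more predictions than it can pay for. We slow a prediction down only on account of predictions that end no earlier. Near an optimal lease, anything that slows down a useful prediction is then itself an unsuccessful attempt to buy a useful lease. By a stopping time argument, such attempts have constant total mass. This avoids the logarithmic loss of the usual online rounding.
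\end{itemize}

In Section~\ref{sec:unknown}, we remove the assumption that a bound on $n$ is known and complete the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:lower}, we show that the theorem is tight and that it needs randomization.

\begin{theorem}[Lower Bounds]\label{thm:lower}
\begin{enumerate}
\item[(a)] For every $K$ and every choice of durations, every randomized algorithm for OFLease has competitive ratio $\Omega(\log n/\log\log n)$.
\item[(b)] For every $K$, there are $K$ lease types for which every deterministic algorithm has competitive ratio at least $K/5$ on sequences of at most $4^{K-1}$ demands. Hence, with $K$ unrestricted, the deterministic competitive ratio is $\Omega(\log n)$.
\end{enumerate}
\end{theorem}

Part (a) is immediate from \cite{Fot08}, and part (b) adapts the adversaries of \cite{Mey05,FK14}. The new result is Theorem~\ref{thm:upper}. Together, the two theorems determine the randomized competitive ratio of OFLease as a function of $n$, for every $K$. They also show that randomization improves the order of the ratio for leasing, although it does not for OFL.

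\subsection{Other Related Work}
\label{sec:related}

\noindent{\bf Leasing Problems.}
The area is surveyed in \cite{MM15}. Abshoff et al.\ \cite{AKMMP16} studied OFLease in discrete time, with the demands of one time step revealed together, and obtained a ratio of $O(\delta_{\max}\log\delta_{\max})$, where $\delta_{\max}$ is the longest duration. Markarian and Meyer auf der Heide \cite{MM19} gave a randomized algorithm for non-metric facility leasing. Its ratio is a product of two logarithms, as in Online Set Cover, and depends on the number of sites. Offline, Facility Leasing has a $3$-approximation \cite{NW13}, also with penalties \cite{LSL16}. Coester and Turoczy \cite{CT26} recently revisited Parking Permit using primal-dual methods.

\smallskip\noindent{\bf Online Facility Location.}
Externally supplied predictions for OFL are studied in \cite{JLLTZ22,FGGPT}, and multiple predictions in \cite{ACLPR21,AGKP22}. Recent work sharpens the bounds for demands that arrive in random order \cite{HJ26,PT26} or in randomly ordered batches \cite{GLR26}. Facilities are permanent in all these papers.

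\section{Model and Preliminaries}
\label{sec:prelim}

\noindent{\bf Notation.}
The underlying metric space is $(\mathcal M,d)$. We write $\log$ for the binary and $\ln$ for the natural logarithm. A minimum over the empty set is $\infty$. For a random variable $X\ge0$, we let $\|X\|_8=(\E[X^8])^{1/8}$.

\smallskip\noindent{\bf Online Facility Leasing.}
We are given a finite set of sites in $\mathcal M$, durations $\delta_1,\dots,\delta_K>0$, and a price $f_{i,k}>0$ for each site $i$ and type $k$. Paying $f_{i,k}$ at time $t$ keeps $i$ open during $[t,t+\delta_k)$. Demands $v_1,\dots,v_n\in\mathcal M$ are revealed one by one, at times $t_1\le\dots\le t_n$. After seeing $v_j$, the algorithm may buy leases and must then assign $v_j$ to an open site. Its cost is the total price of its leases plus the total distance from the demands to their sites.

\smallskip\noindent{\bf General Leases.}
We prove the upper bound in a more general formulation. There is a fixed set of leases. Each lease $\lambda$ has a location in $\mathcal M$, a price $f(\lambda)>0$, and a time interval $[\mathrm{start}(\lambda),\en(\lambda))$ during which it is \emph{active}. Distances involving a lease refer to its location. Together with $v_j$, the algorithm learns the set $L_j$ of leases active at time $t_j$, which is finite and nonempty. It may buy any of them at full price.

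To recover the standard formulation, take the leases of all sites and types that start at one of the times $t_1,\dots,t_n$. This does not change the optimum, because a lease can be postponed until the first demand that it serves. If the algorithm asks for a lease that has already started, we buy a fresh one of the same site and type, which has the same price and ends no earlier.

\smallskip\noindent{\bf Competitive Ratio.}
The adversary is oblivious, so the leases and the demands are fixed before the algorithm's coins are tossed. An algorithm is $\gamma$-competitive if $\E[\alg]\le\gamma\cdot\opt$ on every instance, where $\alg$ is its cost and $\opt$ is the optimal offline cost.

\smallskip\noindent{\bf Notational Conventions.}
We fix an optimal solution, with leasing cost $\Fac^*$ and assignment cost $\Asg^*$. For a lease $\lambda^*$ of this solution, $D(\lambda^*)$ is the set of indices of the demands assigned to it. \emph{Step $j$} is the processing of $v_j$, and the \emph{history} before step $j$ consists of the coin tosses of the earlier steps.

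\section{PredLease: Leasing with Self-Generated Predictions}
\label{sec:algo}

This section describes and analyzes the algorithm $\PL$. It has two parameters: an upper bound $N\ge\max\{n,4\}$ on the number of demands, and an integer $m\ge2$. We set
\[ \eps=\frac1{3+\log N}\qquad\text{and}\qquad r_s=\frac{m^s}{12}\quad\text{for every }s\in\mathbb Z . \]

\noindent{\bf Budgets and Scales.}
Let $O_j\subseteq L_j$ be the set of leases that were bought before step $j$ and are active at time $t_j$. The \emph{budget} of $v_j$ is the cost of serving it greedily:
\begin{equation}\label{eq:budget}
 y_j=\min\Big\{\min_{\lambda\in O_j}d(v_j,\lambda),\ \min_{\lambda\in L_j}\big(f(\lambda)+d(v_j,\lambda)\big)\Big\}.
\end{equation}
If $y_j>0$, the \emph{scale} of $v_j$ is the integer $s_j$ with $m^{s_j}\le y_j<m^{s_j+1}$.

For an integer $c$, consider the leases $\lambda\in L_j$ with $f(\lambda)\le2^c$ and $d(v_j,\lambda)\le r_{s_j}$. We let $\lambda_j(c)$ be one of them that ends last, with ties broken by a fixed rule. If there is no such lease, $\lambda_j(c)$ is undefined.

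\smallskip\noindent{\bf Predictions.}
A \emph{prediction} is a triple $p=(\lambda,c,\sigma)$ consisting of a lease $\lambda$, a \emph{class} $c\in\mathbb Z$ with $f(\lambda)\le2^c$, and a \emph{scale} $\sigma\in\mathbb Z$. Informally, it says that some optimal lease of price about $2^c$ lies within distance about $r_\sigma$ of $\lambda$. We write $c(p)$, $\sigma(p)$ and $\en(p)=\en(\lambda)$ for its attributes. Each prediction has a \emph{mass} $x(p)$, which is initially $0$ and never decreases.

The next definitions use the masses at the beginning of step $j$. A prediction $p=(\lambda,c,\sigma)$ is \emph{visible} to $v_j$ if
\[ x(p)>0,\qquad \lambda\in L_j,\qquad d(v_j,\lambda)\le3\,r_{\max\{\sigma,s_j\}} . \]
The \emph{weight} $w_j(p)$, the \emph{congestion} $W_j(p)$ and the \emph{share} $\rho_j(p)$ of a visible prediction are
\begin{equation}\label{eq:share}
 w_j(p)=\frac{x(p)}{(1+\max\{\sigma-s_j,0\})^2},\qquad
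 W_j(p)=\!\!\sum_{\substack{p'\text{ visible}\\ \en(p')\ge\en(p)}}\!\!w_j(p'),\qquad
 \rho_j(p)=\frac{w_j(p)}{(1+W_j(p))^2}.
\end{equation}

Step $j$ is given in Figure~\ref{alg:main}. It computes an increment $a_j(p)$ for every prediction. This number serves both as the probability of buying the predicted lease and as the increase of the prediction's mass.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item Compute $y_j$ and set $a_j(p)=0$ for all $p$. If $y_j=0$, go to line 6.
\item \emph{Seed.} For each integer $c$ such that $y_j/2\le2^c\le2Ny_j$ and $\lambda_j(c)$ is defined,\\
add $\eps\,y_j/2^c$ to $a_j(\lambda_j(c),c,s_j)$.
\item \emph{Reinforce.} For each visible $p=(\lambda,c,\sigma)$ with $\sigma\le s_j$,\\
add $\rho_j(p)\,y_j/2^c$ to $a_j(p)$.
\item \emph{Refine.} For each visible $p=(\lambda,c,\sigma)$ such that $\sigma>s_j$ and $\lambda_j(c)$ is defined,\\
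add $\rho_j(p)\,y_j/2^c$ to $a_j(\lambda_j(c),c,s_j)$.
\item Independently for each $p$, buy the lease of $p$ with probability $\min\{1,a_j(p)\}$.\\
Whatever the outcome, increase $x(p)$ by $a_j(p)$.
\item Serve $v_j$ by an option attaining the minimum in \eqref{eq:budget}, at cost at most $y_j$.
\end{enumerate}
\end{minipage}}
\caption{Step $j$ of $\PL$.}
\label{alg:main}
\end{figure}

\subsection{Main Properties}
\label{sec:properties}

The analysis rests on two general facts. The first reduces the algorithm's cost to the sum of the budgets.

\begin{lemma}[Cost of a Step]\label{lem:step}
Fix the history before step $j$.
\begin{enumerate}
\item[(a)] If $a_j(\lambda,c,\sigma)>0$, then $\lambda\in L_j$, $\sigma\le s_j$ and $d(v_j,\lambda)\le3r_{s_j}$.
\item[(b)] $\sum_p a_j(p)\le3$.
\item[(c)] The expected cost of step $j$ is at most $3y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y_j>0$. For lines 2 and 4, part (a) follows from the definition of $\lambda_j(c)$. For line 3, it follows from visibility and $\sigma\le s_j$.

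List the visible predictions as $p_1,p_2,\dots$ in nonincreasing order of $\en(\cdot)$. Let $U_i=\sum_{h\le i}w_j(p_h)$ and $U_0=0$. Since $W_j(p_i)\ge U_i$,
\[ \sum_i\rho_j(p_i)\le\sum_i\frac{U_i-U_{i-1}}{(1+U_i)^2}\le\sum_i\Big(\frac1{1+U_{i-1}}-\frac1{1+U_i}\Big)\le1 . \]
Line 2 considers at most $\log(4N)+1=1/\eps$ classes. Therefore
\begin{equation}\label{eq:spend}
 \sum_p 2^{c(p)}a_j(p)\le y_j+y_j\sum_i\rho_j(p_i)\le2y_j .
\end{equation}
The lease of $p$ costs at most $2^{c(p)}$, so line 5 has expected cost at most $2y_j$. Adding line 6 gives (c).

Finally, suppose that $a_j(\lambda,c,\sigma)>0$. By (a) and \eqref{eq:budget}, $2^c\ge f(\lambda)\ge y_j-3r_{s_j}\ge3y_j/4$. Now \eqref{eq:spend} gives $\sum_pa_j(p)\le8/3$, which proves (b).
\qed\end{proof}

The second fact is a tail version of the stopping time lemma of \cite{FGGPT}, which bounds the expectation.

\begin{lemma}[Stopping Time Lemma]\label{lem:stop}
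Consider a random process with finitely many steps, each of which may be a success. Let $\alpha_j\in[0,3]$ be determined by the history before step $j$. Suppose that, given any such history without a success, step $j$ fails with probability at most $\exp(-\alpha_j)$. Let $X$ be the sum of the $\alpha_j$ up to and including the first success, or over all steps if there is none. Then $\Prob(X>3+z)\le\exp(-z)$ for all $z\ge0$, and $\|X\|_8\le7$.
\end{lemma}

\begin{proof}
Let $M_j=\exp(\alpha_1+\dots+\alpha_j)$ if the first $j$ steps all fail, and let $M_j=0$ otherwise. By hypothesis, $(M_j)$ is a nonnegative supermartingale with $M_0=1$. Suppose that $X>3+z$, and let $j$ be the last step counted in $X$. The first $j-1$ steps fail and $\alpha_j\le3$, so $M_{j-1}>\exp(z)$. By the maximal inequality for nonnegative supermartingales, $\max_jM_j$ exceeds $\exp(z)$ with probability at most $\exp(-z)$.

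Thus $X-3$ is stochastically dominated by an exponential variable of mean $1$, and $\|X\|_8\le3+(8!)^{1/8}\le7$.
\qed\end{proof}

\subsection{Congestion Around an Optimal Lease}
\label{sec:congestion}

Fix a lease $\lambda^*$ of the optimal solution, and let $f^*=f(\lambda^*)$ and $t^*=\en(\lambda^*)$. Until the end of the proof of Lemma~\ref{lem:cost}, we consider only the steps $j$ with $t_j<t^*$. They include the steps before $\lambda^*$ starts and the steps of demands outside $D(\lambda^*)$.

\begin{definition}[Settled Scales]\label{def:settled}
For $s\in\mathbb Z$, a lease $\lambda$ is an \emph{$s$-substitute} if $d(\lambda,\lambda^*)\le4r_s$ and $\en(\lambda)\ge t^*$. Scale $s$ is \emph{settled} once the algorithm has bought an $s$-substitute.
\end{definition}

An $s$-substitute that has been bought is active in all later steps under consideration. Let $P_s$ be the set of predictions $(\lambda,c,\sigma)$ such that $\lambda$ is an $s$-substitute and $\sigma\le s$. Let $X_s$ be the total mass added to $P_s$ in the steps at whose beginning $s$ is not yet settled. Finally, let
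\[ Y_s=\sum_{i\ge0}\frac{X_{s+i}}{(1+i)^2}. \]
These random variables depend on the entire execution. They satisfy $X_s\le Y_s$, and they are finite because $X_s\le3n$.

\begin{lemma}[Congestion]\label{lem:congestion}
For every $s\in\mathbb Z$, the following hold.
\begin{enumerate}
\item[(a)] $\|1+Y_s\|_8\le13$.
\item[(b)] At all times before $t^*$, the predictions in $P_s$ of scale exactly $s$ have total mass at most $X_s$.
\item[(c)] If $s_j=s$ and $d(v_j,\lambda^*)\le r_s$, then $W_j(p)\le Y_s$ for every visible $p$ with $\en(p)\ge t^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a step a success if it buys an $s$-substitute, and let $\alpha_j=\sum_{p\in P_s}a_j(p)$. This number is determined by the history before step $j$, and it is at most $3$ by Lemma~\ref{lem:step}(b). Step $j$ fails with probability at most
\[ \prod_{p\in P_s}\big(1-\min\{1,a_j(p)\}\big)\le\exp(-\alpha_j). \]
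Lemma~\ref{lem:stop} gives $\|X_s\|_8\le7$ for every $s$. By Minkowski's inequality, $\|1+Y_s\|_8\le1+7\pi^2/6\le13$.

(b) It suffices to show that these predictions receive no mass in a step that begins with $s$ settled. Suppose that step $h$ adds mass to $(\lambda,c,s)\in P_s$ although an $s$-substitute $\lambda'$ was bought earlier. Then $\lambda'\in O_h$. By Lemma~\ref{lem:step}(a), $s\le s_h$ and $d(v_h,\lambda)\le3r_{s_h}$. Hence
\[ y_h\le d(v_h,\lambda')\le d(v_h,\lambda)+d(\lambda,\lambda^*)+d(\lambda^*,\lambda')\le3r_{s_h}+8r_s\le11r_{s_h}<m^{s_h}, \]
which contradicts the definition of $s_h$.

(c) Scale $s$ is not settled at the beginning of step $j$, because otherwise $y_j\le r_s+4r_s<m^s$. So the total mass of $P_s$ at that moment is at most $X_s$.

Let $p'=(\lambda,c,\sigma)$ contribute to $W_j(p)$. Then $\en(\lambda)\ge t^*$ and
\[ d(\lambda,\lambda^*)\le3r_{\max\{\sigma,s\}}+r_s\le4r_{\max\{\sigma,s\}} . \]
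If $\sigma\le s$, then $p'\in P_s$, and all such predictions together have weight at most $X_s$. If $\sigma=s+i$ with $i\ge1$, then $p'\in P_{s+i}$ and its scale is exactly $s+i$. By (b) and \eqref{eq:share}, all such predictions together have weight at most $X_{s+i}/(1+i)^2$. Summing over $i$ gives $W_j(p)\le Y_s$.
\qed\end{proof}

\subsection{Competitive Ratio with a Known Bound on the Number of Demands}
\label{sec:ratio}

Let $\ell$ be the least integer such that
\begin{equation}\label{eq:ell}
 \ell\ge2+\log_m(2N)\qquad\text{and}\qquad\sqrt\ell\ge\ln(1/\eps).
\end{equation}

\begin{theorem}\label{thm:known}
There is an absolute constant $C$ such that, on every instance with at most $N$ demands, the expected cost of $\PL$ is at most $36m\cdot\Asg^*+C\ell\cdot\Fac^*$.
\end{theorem}

We bound the budgets in $D(\lambda^*)$ separately for each optimal lease $\lambda^*$, using the notation of Section~\ref{sec:congestion}.

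\begin{definition}[Cheap, Far and Close Demands]\label{def:close}
A demand $v_j$ with $j\in D(\lambda^*)$ is \emph{cheap} if $y_j\le f^*/N$. Otherwise, it is \emph{far} if $d(v_j,\lambda^*)>r_{s_j}$, and \emph{close} if $d(v_j,\lambda^*)\le r_{s_j}$.
\end{definition}

Since $\lambda^*\in L_j$, a close demand has $y_j\le f^*+r_{s_j}\le f^*+y_j/12$. Thus
\begin{equation}\label{eq:range}
 f^*/N<y_j<2f^*\qquad\text{for every close demand }v_j .
\end{equation}
By \eqref{eq:ell}, there is a fixed set $I$ of $\ell$ consecutive integers that contains the scale of every close demand, in every execution.

\begin{lemma}[Cost of Cheap, Far and Close Demands]\label{lem:cost}
For an absolute constant $C'$,
\[ \sum_{j\text{ cheap}}y_j\le f^*,\qquad
 \sum_{j\text{ far}}y_j\le12m\sum_{j\in D(\lambda^*)}d(v_j,\lambda^*),\qquad
 \E\Big[\sum_{j\text{ close}}y_j\Big]\le C'\ell f^* . \]
\end{lemma}

Only the third bound needs work. Each close demand multiplies a potential, which measures the mass of the correct predictions, by about $1+y_j/f^*$, up to a slowdown caused by congestion. The logarithm of the potential has range about $\ell$. The difficulty is that some scales are heavily congested and that much of the growth might take place there. We therefore prove a bound for an arbitrary \emph{subset} of the scales, which improves as the subset gets smaller. This is where we use that the weights in \eqref{eq:share} decay only polynomially with the difference of scales.

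\begin{lemma}[Growth of Correct Predictions]\label{lem:growth}
Fix any execution of $\PL$. Let $S\subseteq I$ and $R\ge1$ be such that $1+Y_s\le R$ for all $s\in S$. Then
\[ \sum_{j\text{ close},\ s_j\in S}y_j\le16\,f^*R^{5/2}\sqrt{|S|\,\ell}. \]
\end{lemma}

\begin{proof}
We may assume that some close demand has its scale in $S$. Let $c^*=\lceil\log f^*\rceil$ and $\varphi=2^{c^*}$, so that $f^*\le\varphi<2f^*$.

\smallskip\noindent{\bf The Potential.}
Write $S=\{\sigma_1<\dots<\sigma_q\}$ and $g_i=\sigma_{i+1}-\sigma_i$. Define
\[ \beta(\sigma_1)=1,\qquad\beta(\sigma_{i+1})=\frac{\beta(\sigma_i)}{(1+g_i)^2},\qquad\beta_{\min}=\beta(\sigma_q). \]
A product of factors $1+g_i$ is at least $1$ plus the sum of the $g_i$ involved. Hence
\begin{equation}\label{eq:beta}
 \frac{\beta(s)}{(1+\sigma-s)^2}\ge\beta(\sigma)\qquad\text{for all }s<\sigma\text{ in }S .
\end{equation}
Call a prediction $(\lambda,c,\sigma)$ \emph{correct} if $c=c^*$, $\sigma\in S$, $d(\lambda,\lambda^*)\le2r_\sigma$ and $\en(\lambda)\ge t^*$. The potential is
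\[ Z=\eps\beta_{\min}+\sum_{p\text{ correct}}\beta(\sigma(p))\,x(p). \]
It starts at $\eps\beta_{\min}$ and never decreases. A correct prediction of scale $\sigma$ belongs to $P_\sigma$. By Lemma~\ref{lem:congestion}(b), and because $\beta\le1$, at all times before $t^*$ we have
\begin{equation}\label{eq:Zmax}
 Z\le\eps\beta_{\min}+\sum_{s\in S}X_s\le\eps\beta_{\min}+qR .
\end{equation}

\noindent{\bf The Effect of a Close Demand.}
Let $v_j$ be close with $s=s_j\in S$, and put $z_j=y_j/(\varphi R^2)$. We claim that step $j$ multiplies $Z$ by at least $1+z_j$.

The lease $\lambda^*$ is one of the leases considered in the definition of $\lambda_j(c^*)$. So $\lambda_j(c^*)$ is defined, ends no earlier than $t^*$, and is within distance $2r_s$ of $\lambda^*$. In other words, $\hat p=(\lambda_j(c^*),c^*,s)$ is correct.

Next, let $p=(\lambda,c^*,\sigma)$ be correct, with $x(p)>0$ at the beginning of step $j$. The lease $\lambda$ was active when $p$ received mass, and $\en(\lambda)\ge t^*>t_j$, so $\lambda\in L_j$. Moreover, $d(v_j,\lambda)\le r_s+2r_\sigma\le3r_{\max\{\sigma,s\}}$. Hence $p$ is visible, and Lemma~\ref{lem:congestion}(c) gives $\rho_j(p)\ge w_j(p)/R^2$.

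We now match each term of $Z$ with a separate addition made in lines 2--4.
\begin{itemize}
\item By \eqref{eq:range}, $y_j/2\le\varphi\le2Ny_j$. So line 2 adds $\eps y_j/\varphi$ to the increment of $\hat p$. This raises $Z$ by at least $z_j\,\eps\beta_{\min}$.
\item If $p$ is as above and $\sigma\le s$, line 3 adds at least $z_j\,x(p)$ to the increment of $p$. This raises $Z$ by at least $z_j\,\beta(\sigma)x(p)$.
\item If $p$ is as above and $\sigma>s$, line 4 adds at least $z_j\,x(p)/(1+\sigma-s)^2$ to the increment of $\hat p$. By \eqref{eq:beta}, this raises $Z$ by at least $z_j\,\beta(\sigma)x(p)$.
\end{itemize}
The total increase is at least $z_jZ$, as claimed.

\smallskip\noindent{\bf Summing Up.}
By \eqref{eq:range}, $z_j\le2$, and so $\ln(1+z_j)\ge z_j/2$. We compare the initial value of $Z$ with \eqref{eq:Zmax}:
\[ \frac1{2\varphi R^2}\sum_{j\text{ close},\ s_j\in S}y_j
 \le\ln\frac{\eps\beta_{\min}+qR}{\eps\beta_{\min}}
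 \le\ln(1+qR)+\ln\frac1\eps+2\sum_{i<q}\ln(1+g_i). \]
For $u\ge0$ we have $\ln(1+u)\le\sqrt u$. Since $\sum_ig_i\le\ell$, the Cauchy--Schwarz inequality gives $\sum_i\sqrt{g_i}\le\sqrt{q\ell}$. Together with \eqref{eq:ell}, this bounds the right-hand side by
\[ \sqrt{qR}+\sqrt\ell+2\sqrt{q\ell}\le4\sqrt{Rq\ell}. \]
The lemma follows because $\varphi<2f^*$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:cost}]
There are at most $N$ cheap demands, which gives the first bound. A far demand has $y_j<m^{s_j+1}=12m\,r_{s_j}<12m\,d(v_j,\lambda^*)$, which gives the second.

For the close demands, partition $I$ into the random sets
\[ S_R=\{s\in I: R-1\le1+Y_s<R\},\qquad R=2,3,\dots \]
By Lemma~\ref{lem:congestion}(a) and Markov's inequality, $\E|S_R|\le\ell\cdot13^8/(R-1)^8$. Lemma~\ref{lem:growth} holds for every execution and every set that meets its hypothesis, so we may apply it to each $S_R$. Using Jensen's inequality, we get
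\[ \E\Big[\sum_{j\text{ close}}y_j\Big]
 \le16f^*\sum_{R\ge2}R^{5/2}\sqrt{\ell\;\E|S_R|}
 \le16\cdot13^4\,\ell f^*\sum_{R\ge2}\frac{R^{5/2}}{(R-1)^4}. \]
The last series converges, which proves the third bound.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:known}]
By Lemma~\ref{lem:step}(c), $\E[\alg]\le3\sum_j\E[y_j]$. The sets $D(\lambda^*)$ partition the demands. Summing Lemma~\ref{lem:cost} over the optimal leases gives $\E[\alg]\le36m\cdot\Asg^*+3(C'\ell+1)\cdot\Fac^*$.
\qed\end{proof}

It remains to balance the two terms. For $m=\lceil\sqrt{\log N}\,\rceil$, the two conditions in \eqref{eq:ell} ask for $\ell$ of order $\log N/\log\log N$ and $(\log\log N)^2$, respectively. Thus both $m$ and $\ell$ are $O(\log N/\log\log N)$.

\begin{corollary}[Competitive Ratio of $\PL$]\label{cor:known}
With $m=\lceil\sqrt{\log N}\,\rceil$, $\PL$ is $O(\log N/\log\log N)$-competitive on instances with at most $N$ demands.
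\end{corollary}

\section{An Unknown Number of Demands -- The Proof of Theorem~\ref{thm:upper}}
\label{sec:unknown}

We use repeated squaring. Let $N_0=0$ and $N_i=2^{2^i}$ for $i\ge1$. Epoch $i$ consists of the demands $v_j$ with $N_{i-1}<j\le N_i$. It is served by a fresh copy of $\PL$ with $N=N_i$ and $m$ as in Corollary~\ref{cor:known}. Each copy ignores the leases and predictions of the earlier ones.

The epochs do not depend on the coin tosses, and the optimal cost of each epoch is at most $\opt$. By Corollary~\ref{cor:known}, epoch $i$ has expected cost $O(2^i/i)\cdot\opt$. Suppose that $n>4$, and let $k$ be the last nonempty epoch. Then $n>N_{k-1}$, so $2^k<2\log n$, and
\[ \E[\alg]\le\sum_{i=1}^kO\!\left(\frac{2^i}{i}\right)\opt=O\!\left(\frac{2^k}{k}\right)\opt=O\!\left(\frac{\log n}{\log\log n}\right)\opt . \]
For $n\le4$ there is one epoch and the ratio is constant.

For the running time, note that every copy has $\log N=O(\log(n+1))$. Only line 2 introduces new classes, at most $1/\eps$ per step. In each step, at most one prediction per class gets its first positive mass. Hence a copy stores $O(n^2\log(n+1))$ predictions, and step $j$ takes a number of arithmetic operations polynomial in $n$ and $|L_j|$. This completes the proof of Theorem~\ref{thm:upper}. \qed

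\smallskip
We have worked with general leases throughout, so time-dependent prices and durations are already covered. Penalties need only a small change.

\begin{corollary}[Penalties]
Theorem~\ref{thm:upper} also holds if each demand $v_j$ arrives with a penalty $\pi_j\ge0$ that may be paid instead of serving it.
\end{corollary}

\begin{proof}
Add $\pi_j$ as a third option to the minimum in \eqref{eq:budget}. The analysis uses only that line 6 costs at most $y_j$ and that $y_j$ is at most each of the two original terms of \eqref{eq:budget}. Both facts remain true. A demand rejected by the optimal solution has $y_j\le\pi_j$, so by Lemma~\ref{lem:step}(c) it contributes at most $3\pi_j$ to the expected cost.
\qed\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Both parts use the standard formulation, in which a lease starts when it is bought.

\begin{proof}[of Theorem~\ref{thm:lower}]
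\noindent{\bf Randomized Algorithms.}
Fotakis \cite{Fot08} proved that every randomized algorithm for OFL has competitive ratio $\Omega(\log n/\log\log n)$ against an oblivious adversary, even in finite tree metrics with a uniform opening cost $f$. Give every lease type the price $f$ at every point, and present the demands within a time window shorter than all the durations. No lease ends during the window, so the instance is an instance of OFL. This proves (a).

\smallskip\noindent{\bf Deterministic Algorithms: Demand Sequence.}
The metric space is a single point. For $k=0,\dots,K-1$, type $k$ has duration $4^k$ and price $2^k$. On each of the days $0,\dots,4^{K-1}-1$, the adversary issues a demand if and only if no lease bought earlier covers that day. In the end, the algorithm's leases cover every one of these days. Let $n_i$ be the number of its leases of type $i$, so that $\alg=\sum_in_i2^i$.

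\smallskip\noindent{\bf Optimal Cost.}
Fix $k$ and split the days into consecutive blocks of length $4^k$. Let $B_k$ be the number of blocks that contain a demand. One lease of type $k$ serves a whole block, so $\opt\le2^kB_k$.

\smallskip\noindent{\bf Algorithm's Cost.}
A block that meets no lease of the algorithm of type at least $k$ is covered entirely by shorter leases. There are at most $\sum_{i<k}n_i4^{i-k}$ such blocks. Next, no demand arrives during a lease of the algorithm after its first day. So a lease meets at most two blocks that contain a demand, namely those of its first and its last day. Therefore
\[ \opt\le2^kB_k\le\sum_{i<k}n_i2^i\cdot2^{-(k-i)}+2\sum_{i\ge k}n_i2^i\cdot2^{-(i-k)} . \]
Summing over $k=0,\dots,K-1$ gives $K\cdot\opt\le(1+4)\sum_in_i2^i=5\,\alg$. Taking $K=1+\lfloor\log_4n\rfloor$ gives the bound $\Omega(\log n)$, which proves (b).
\qed\end{proof}

\begin{remark}
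Theorem~\ref{thm:upper} does not improve the deterministic upper bound $O(K\log n)$ of \cite{NW13}. Randomization enters our proof through Lemma~\ref{lem:congestion}(a), which keeps the congestion constant at most scales. Whether a deterministic algorithm can be $O(\log n)$-competitive, and so match Theorem~\ref{thm:lower}(b), remains open.
\end{remark}

\end{document}
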